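\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Fil}{\mathcal F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\dec}[1]{\langle #1\rangle}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Vect}{\mathbf{Vect}}
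\newcommand{\PG}{\mathbf{PG}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Algebraic $K$-theory without direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $K$-theory space of a CGW category is defined without reference to direct sums, but the known additivity and localization theorems require them, and without them localization is false. We construct a $K$-theory spectrum for every Puppe-exact category, that is, for every category with the exactness properties of an abelian category but not necessarily its sums. It recovers the usual $K$-theory of abelian categories and of varieties, it satisfies additivity, d\'evissage and localization, and it is the initial localizing invariant receiving a map from the $Q$-construction. As an application, Quillen's localization sequence for a Dedekind domain holds rank by rank, with Rognes's filtration on the fraction field and the residue fields.
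\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Campbell and Zakharevich \cite{CZ} introduced CGW categories in order to study finite sets and algebraic varieties by the methods that Quillen \cite{Q} developed for exact categories. For CGW categories that resemble abelian categories, they proved a D\'evissage theorem and, under further conditions, a Localization theorem. Coley and Weibel \cite{CW} adapted the latter to sets with a monoid action, and Sarazola and Shapiro \cite{SS} obtained Additivity and Fibration theorems for a related class of double categories.

A second general approach to $K$-theory comes from the 2-Segal spaces of \cite{DK,GKT}, which are exactly the outputs of a general $S_\bullet$-construction \cite{BOORS}. Bergner, Shapiro and Zakharevich \cite{BSZ} recently placed CGW categories inside this framework. Their axioms do not mention direct sums, because to define a $K$-theory space one only has to know how to take objects apart. The additivity and localization theorems above also assume that objects can be put together, by sums and by certain pushouts. The purpose of this paper is to decide whether that assumption is needed in the abelian-like setting of Quillen's theorems.

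For the $K$-theory space it is needed: localization already fails for a category with three objects (Example~\ref{failure}). We show that the failure disappears when the space is replaced by a suitable spectrum. This spectrum is determined by a universal property, and it deloops the usual space whenever sums exist.

\subsection{Puppe-exact categories as input for algebraic $K$-theory}

A category is \emph{Puppe-exact} if it has a zero object, kernels and cokernels, and every morphism is a cokernel followed by a kernel. Its monomorphisms, epimorphisms and bicartesian squares form a reverse CGW category in the sense of \cite{BSZ}. The CGW categories of abelian categories, of finite sets and of varieties all arise in this way.

There are also many examples without sums. Projective spaces over a field form a Puppe-exact category. So does any nonempty full subcategory of a Puppe-exact category that is closed under subobjects and quotients; we call such a subcategory \emph{closed}. A basic example consists of the vector spaces of dimension at most $n$.

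\subsection{Internal direct sums}

Even when two objects have no sum, a given object may be the internal direct sum of some of its subobjects. For a finite set $I$, the objects of $\C$ with an $I$-indexed decomposition form a Puppe-exact category $\C\dec I$. The spaces $|Q\C\dec I|$ form a $\Gamma$-space, which we think of as an addition on $|Q\C|$ that is partially defined and multivalued. We define $K(\C)$ to be the associated spectrum, desuspended once. It receives a map from
\[ \Theta(\C)=\Sigma^{-1}\Sigma^\infty|Q\C|. \]
The following theorem collects its properties.

\begin{theorem}\label{main}
Let $\C$ be a Puppe-exact category.
\begin{itemize}
\item \emph{(Agreement)} If $\C$ has direct sums, then $\Omega^\infty K(\C)\simeq\Omega|Q\C|$. If $\C$ is abelian, then $K(\C)$ is its usual connective $K$-theory spectrum.
\item \emph{(Localization)} Every Serre subcategory $\A\subseteq\C$ has a Puppe-exact quotient $\C/\A$, and
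\[ K(\A)\to K(\C)\to K(\C/\A) \]
is a cofiber sequence.
\item \emph{(Additivity)} For a short exact sequence $F'\mono F\epi F''$ of exact functors out of $\C$, we have $K(F)\simeq K(F')+K(F'')$.
\item \emph{(D\'evissage)} Suppose that a closed subcategory $\B$ is closed under joins of subobjects, and that every object of $\C$ has a finite filtration with quotients in $\B$. Then $K(\B)\simeq K(\C)$.
\item \emph{(Mayer--Vietoris)} For closed subcategories $\B_1$ and $\B_2$, the spectrum $K(\B_1\cup\B_2)$ is the pushout of $K(\B_1)\leftarrow K(\B_1\cap\B_2)\to K(\B_2)$.
\end{itemize}
Moreover, $K$ is initial among the functors under $\Theta$ that satisfy localization.
\end{theorem}

Since bounding the length of objects preserves Puppe-exactness, we can filter any category of finite length objects within the theory. The result describes the pieces from which $K$-theory is built.

\begin{theorem}\label{introgeom}
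Let $\C$ be a Puppe-exact category whose objects have finite length. The $n$-th quotient of the filtration of $K(\C)$ by length is $(2n-3)$-connected and has the form
\[ \bigoplus_X \mathbf D(\Sub X)_{h\Aut X}. \]
Here $X$ runs over the isomorphism classes of objects whose subobject lattice $\Sub X$ is an irreducible projective geometry of length $n$, and $\mathbf D(\Sub X)$ depends only on this lattice.
\end{theorem}

Together with localization, this gives a filtration of the $K$-theory of every Noetherian Puppe-exact category. For sets and varieties only $n=1$ contributes. For vector spaces over a field $k$ we recover the rank filtration $\Fil_nK(k)$ of Rognes \cite{Ro}. Its stages are now themselves $K$-theory spectra, so Theorem~\ref{main} applies to them.

\begin{theorem}\label{introded}
Let $R$ be a Dedekind domain with fraction field $k\neq R$. There is an exhaustive filtration $\Fil_nG(R)$ of $K(R)$, with $(2n-3)$-connected $n$-th quotient, and there are compatible cofiber sequences
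\[ \bigoplus_{\p\neq0}\Fil_nK(R/\p)\to \Fil_nG(R)\to \Fil_nK(k) \]
whose colimit is Quillen's localization sequence. In particular, the boundary map of any discrete valuation preserves Rognes's filtration on the level of spectra.
\end{theorem}

Several of our ingredients have precedents. The d\'evissage argument and the first step of the localization argument are Quillen's \cite{Q}, and we use the relative $S_\bullet$-construction of Waldhausen \cite{W}. The quotient category is modeled on that of Gabriel \cite{Ga}; compare the non-additive version in \cite{CW}. Arone and Lesh \cite{AL} studied rank filtrations by means of $\Gamma$-spaces. The closest earlier work is that of Galatius, Kupers and Randal-Williams \cite{GKRW} and of Miller, Patzt and Wilson \cite{MPW} on bar constructions of Tits buildings. Our Theorem~\ref{splitting} is a counterpart of the main lemma of \cite{MPW}. For fields the connectivity in Theorem~\ref{introgeom} is due to these authors, and we follow their way of deducing it. We know of no earlier localization theorem for categories without sums, or for the stages of Rognes's filtration.

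\subsection{Outline of the paper}

Section~\ref{sec:puppe} reviews Puppe-exact categories and constructs their quotients, and Section~\ref{sec:spectrum} defines the spectrum. We prove additivity and d\'evissage in Section~\ref{sec:add}, and localization and the universal property in Section~\ref{sec:loc}. Each of the three fundamental theorems comes from an equivalence that already holds for spaces. Theorem~\ref{introgeom} is proved in Section~\ref{sec:geom}. In Section~\ref{sec:sdot} we compare with the iterated $S_\bullet$-construction and deduce Theorem~\ref{introded}. Colimits of spaces and spectra are homotopy colimits throughout.

\section{Puppe-exact categories}\label{sec:puppe}

In this section we set up the lattice-theoretic language in which our proofs are written, and we construct quotient categories.

\subsection{Subobjects and layers}

\begin{definition}
A \emph{Puppe-exact category} is a small category with a zero object, kernels and cokernels, in which every morphism is a cokernel followed by a kernel. A functor is \emph{exact} if it preserves kernels and cokernels. A closed subcategory is a \emph{Serre subcategory} if it is also closed under extensions.
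\end{definition}

We use the following standard facts freely \cite{Mi,Gr}. Every monomorphism is a kernel and every epimorphism is a cokernel. The subobjects of $X$ form a modular lattice $\Sub X$ with bottom $0$ and top $1$, and exact functors induce lattice homomorphisms. Direct and inverse images satisfy $f^{-1}f(x)=x\vee\ker f$ and $ff^{-1}(y)=y\wedge\operatorname{im}f$. The Noether isomorphism theorems and the $3\times3$ lemma hold.

We also need two facts about modular lattices \cite{Bi}.
\begin{itemize}
\item[(L1)] Three elements generate a distributive sublattice as soon as they satisfy one of the two distributive laws in one order.
\item[(L2)] Elements $b_1,\dots,b_r$ are \emph{independent} if $b_j\wedge(b_1\vee\dots\vee b_{j-1})=0$ for all $j$. This condition does not depend on the order. When it holds, $(c_i)\mapsto\bigvee c_i$ embeds $\prod[0,b_i]$ as a sublattice.
\end{itemize}
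An independent family with join $1$ is a \emph{decomposition}; its members may be zero. The elements of the sublattice in (L2) are then called \emph{decomposable}. We write $\hat b_i=\bigvee_{j\neq i}b_j$. By the modular law, every element above some $\hat b_i$ is decomposable.

A \emph{layer} of $X$ is a pair $x_0\le x_1$ in $\Sub X$. We put $(x_0',x_1')\le(x_0,x_1)$ when $x_0\le x_0'\le x_1'\le x_1$. The category $Q\C$ has the objects of $\C$, and a morphism $Y\to X$ is an isomorphism class of spans $Y\twoheadleftarrow U\mono X$. Equivalently, it is a layer of $X$ together with an isomorphism $Y\cong x_1/x_0$. Thus $Q\C/X$ is equivalent to the poset of layers of $X$. The $K$-theory space of the CGW category associated to $\C$ is $\Omega|Q\C|$, based at the contractible subspace of zero objects.

\begin{example}
The objects of $\Var_k$ are the reduced separated schemes of finite type over a field $k$. A morphism $X\to Y$ is an open subscheme $U\subseteq X$ with a closed immersion $U\to Y$. Its kernel is the reduced complement of $U$, and its cokernel is the complement of the image. This category is Puppe-exact, $\Sub X$ is the lattice of closed subsets, and $Q\Var_k$ is the $Q$-construction of \cite{CZ}.
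\end{example}

\begin{example}
Identifying linear maps that differ by a nonzero scalar turns the category $\Vect_k$ of finite-dimensional vector spaces into the Puppe-exact category $\PG_k$ of projective spaces. More generally, every bounded modular lattice is a subobject lattice in some Puppe-exact category \cite{Gr}.
\end{example}

\subsection{Quotients}

Fix a Serre subcategory $\A\subseteq\C$. We call a subobject $T\le X$ \emph{small} if $T\in\A$, and we call $U\le X$ \emph{dense} if $X/U\in\A$. By the Noether isomorphisms, small subobjects are closed under finite joins and dense subobjects under finite meets.

\begin{definition}
Let $F\colon\C\to\D$ be exact, and let its \emph{kernel} $\A$ be the Serre subcategory of objects sent to zero. We call $F$ a \emph{quotient functor} if it is essentially surjective and the map
\begin{equation}\label{homs}
\colim_{U\text{ dense},\ T\text{ small}}\Hom_\C(U,Y/T)\to\Hom_\D(FX,FY)
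\end{equation}
is bijective for all $X$ and $Y$. We then write $\D=\C/\A$.
\end{definition}

For a quotient functor, the homomorphism $\Sub X\to\Sub FX$ is surjective. Indeed, a monomorphism into $FX$ is represented by some $U\to X/T$, and we can pull its image back to $X$.

The epimorphisms with small kernel admit a calculus of left fractions \cite{GZ}, since they are closed under composition and any $f\colon X\to Y$ induces a map $X/T\to Y/f(T)$. Inverting them gives a category $\widetilde\C$ with
\begin{equation}\label{tilde}
\Hom_{\widetilde\C}(X,Y)=\colim_{T\text{ small}}\Hom_\C(X,Y/T).
\end{equation}
A monomorphism $V\mono Y$ remains monic in $\widetilde\C$, because each $V/(V\wedge T)\to Y/T$ is monic in $\C$.

\begin{proposition}\label{quotient}
Every Serre subcategory is the kernel of a quotient functor.
\end{proposition}

\begin{proof}
The monomorphisms with dense image are closed under composition and are monic in $\widetilde\C$. Given $f\colon X\to Y/T$ and a dense $V\le Y$, the subobject $f^{-1}((V\vee T)/T)$ is dense and maps to $V/(V\wedge T)$. These monomorphisms therefore admit a calculus of right fractions in $\widetilde\C$. Let $F\colon\C\to\D$ be the resulting localization. Formula \eqref{homs} holds by construction, and $F$ preserves zero objects and monomorphisms.

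To see that $F$ preserves kernels, take $f\colon X\to Y$ and suppose that $F(f)h=0$. Represent $h$ by a map $U\to X/T$. After shrinking $U$, the composite $U\to Y/f(T)$ lands in $T'/f(T)$ for some small $T'\ge f(T)$. Then $h$ factors through $F(f^{-1}T')$. This object is isomorphic to $F(\ker f)$, since $\ker f$ is dense in $f^{-1}T'$.

The category $\D$ is the localization of $\C$ at a self-dual class of morphisms, so $F$ also preserves cokernels. Every morphism of $\D$ has the form $F(f)$ up to isomorphisms at its two ends. Hence $\D$ is Puppe-exact and $F$ is exact. Finally, $FX=0$ exactly when some dense subobject of $X$ is contained in a small one, that is, when $X\in\A$.
\end{proof}

The next example shows that neither $\Omega|Q\C|$ nor $\Theta(\C)$ satisfies localization.

\begin{example}\label{failure}
Let $S$ and $S'$ be the two simple modules over $\mathbb F_2\times\mathbb F_2$. The closed subcategories $\{0,S,S'\}$ and $\{0,S,S',S\oplus S'\}$ both contain $\{0,S\}$ as a Serre subcategory, with quotient $\{0,S'\}$. The corresponding sequences of $Q$-constructions are
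\[ S^1\to S^1\vee S^1\to S^1\qquad\text{and}\qquad S^1\to S^1\times S^1\to S^1. \]
The first is not a fiber sequence. The second is not a cofiber sequence, even stably.
\end{example}

\section{The $K$-theory spectrum of a Puppe-exact category}\label{sec:spectrum}

We now organize the decompositions of objects into a $\Gamma$-space. Here $\Gamma$ denotes the category of finite sets and partially defined maps, which is equivalent to the category of finite pointed sets.

\subsection{Decomposed objects}

\begin{definition}
For a finite set $I$, let $\C\dec I$ be the category of functors $X\colon2^I\to\C$ such that each $X_U\to X_I$ is monic and $U\mapsto X_U$ is a bounded lattice homomorphism $2^I\to\Sub X_I$. A partial map $\alpha$ from $I$ to $J$ acts by $(\alpha_*X)_V=X_{\alpha^{-1}V}$.
\end{definition}

This definition is strictly functorial in $I$ and in exact functors. Up to equivalence, an object is an object $X$ of $\C$ with a decomposition $(X_i)_{i\in I}$, and a morphism is a map $f\colon X\to X'$ with $f(X_i)\le X'_i$.

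\begin{lemma}
The category $\C\dec I$ is Puppe-exact. Its kernels and cokernels are computed in $\C$, and the subobject lattice of $(X,(X_i))$ is $\prod\Sub X_i$. The functors $\alpha_*$ are exact.
\end{lemma}

\begin{proof}
For a morphism $f\colon X\to X'$, the image $\bigvee f(X_i)$ is decomposable. The kernel $\bigwedge f^{-1}(\hat X'_i)$ is also decomposable, because $f^{-1}(\hat X'_i)\ge\hat X_i$. By (L2), a decomposable subobject and the quotient by it inherit decompositions. With these they are kernels and cokernels in $\C\dec I$, and $X/\ker f\cong\operatorname{im}f$ respects summands. Exactness can then be tested on each summand, which gives the last statement.
\end{proof}

We say that $\C$ \emph{has direct sums} if $\C\dec I\to\C^I$ is an equivalence for all $I$. This holds for abelian categories and for $\Var_k$.

\subsection{Linearization}

For a functor $H$ from $\Gamma$ to spectra with $H(\varnothing)\simeq0$, put
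\[ \partial H=\colim_n\Sigma^{-n}|H(S^n)|. \]
Here the simplicial sphere becomes a simplicial object of $\Gamma$ by discarding its base point. If $H=\Sigma^\infty H'$ for a $\Gamma$-space $H'$, this is the usual spectrum associated to $H'$.

The construction $\partial$ preserves colimits, and $\partial|H(S^1\wedge-)|\simeq\Sigma\partial H$. If the values of $H$ are $c$-connective, then so is $\partial H$, because $H(\Delta^n/\partial\Delta^n)$ vanishes in simplicial degrees below $n$. The next statement is a standard topological form of Pirashvili's vanishing lemma.

\begin{lemma}\label{linear}
Let $H$ be a functor from $\Gamma^r$ to $c$-connective spectra with $H(\varnothing,\dots,\varnothing)\simeq0$. Let $H_j$ be its restriction to the $j$-th variable, the other variables being empty, and let $H^\Delta(I)=H(I,\dots,I)$. Then $\bigoplus_j\partial H_j\to\partial H^\Delta$ is an equivalence.
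\end{lemma}

\begin{proof}
By induction we may take $r=2$. The cofiber $N(I,J)$ of $H_1(I)\oplus H_2(J)\to H(I,J)$ vanishes if $I$ or $J$ is empty. So the bisimplicial spectrum $N(S^n,S^n)$ vanishes in bidegree $(p,q)$ unless $p,q\ge n$. Its realization is therefore $(2n+c)$-connective, and $\partial N^\Delta\simeq0$.
\end{proof}

\begin{definition}
The \emph{$K$-theory spectrum} of $\C$ is $K(\C)=\partial\,\Theta(\C\dec-)$.
\end{definition}

This spectrum is connective, since each $|Q\C\dec I|$ is connected. The term $n=0$ of the colimit gives a natural map $\Theta(\C)\to K(\C)$.

\begin{proposition}\label{basic}
If $\C$ has direct sums, then $\Omega|Q\C|\to\Omega^\infty K(\C)$ is an equivalence. For any $\C$, the functor $K$ satisfies the Mayer--Vietoris property of Theorem~\ref{main}, and it takes directed unions of closed subcategories to colimits.
\end{proposition}

\begin{proof}
If $\C$ has direct sums, then the $\Gamma$-space $|Q\C\dec I|\simeq|Q\C|^I$ is special and has connected values. The first claim is then Segal's theorem \cite{Se}. For the others, a simplex in the nerve of $Q\C\dec I$ belongs to $Q\B\dec I$, for $\B$ closed, exactly when its last vertex does. Unions and intersections of closed subcategories thus give unions and intersections of simplicial sets.
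\end{proof}

\section{Additivity and d\'evissage}\label{sec:add}

The classical Additivity theorem compares extensions with pairs of objects. We compare extensions with decomposed objects instead. We allow filtrations indexed by any finite poset, as this generality is used in Section~\ref{sec:sdot}.

\subsection{Filtered objects}

Let $P$ be a finite poset. A \emph{$P$-filtration} of $X$ is a bounded lattice homomorphism $\varphi$ from the lower sets of $P$ to $\Sub X$. A subobject $x$ is \emph{compatible} with $\varphi$ if $x$, $\varphi U$ and $\varphi V$ generate a distributive lattice for all $U$ and $V$. A layer is compatible if both of its members are.

When $P$ is totally ordered, $\varphi$ is a flag and every subobject is compatible. When $P$ is discrete, $\varphi$ is a decomposition and compatible means decomposable.

\begin{lemma}\label{compatible}
Let $\varphi$ be a $P$-filtration.
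\begin{enumerate}
\item If $x$ is compatible with $\varphi$, then so is $x\vee\varphi W$ for every lower set $W$.
\item For a compatible layer $(x_0,x_1)$, the formula
\[ \varphi'U=(\varphi U\wedge x_1)\vee x_0=(\varphi U\vee x_0)\wedge x_1 \]
defines a $P$-filtration of $x_1/x_0$.
\item If $y\in[x_0,x_1]$ is compatible with $\varphi'$, then it is compatible with $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (L1), $x$ is compatible if and only if $U\mapsto x\wedge\varphi U$ preserves binary joins, and also if and only if $U\mapsto x\vee\varphi U$ preserves binary meets. This gives (1) and (2).

For (3), compare $u=(y\wedge\varphi U)\vee(y\wedge\varphi V)$ with $v=y\wedge\varphi(U\cup V)\ge u$. Since $y\wedge\varphi'U=(y\wedge\varphi U)\vee x_0$, the hypothesis gives $u\vee x_0=v\vee x_0$. Compatibility of $x_0$ gives $v\wedge x_0\le u$. By modularity, $u=v$.
\end{proof}

We therefore have a category $Q(\C;P)$ of $P$-filtered objects. Its morphisms are the morphisms of $Q\C$ whose layer is compatible and induces the given filtration on the source. Write $P^\delta$ for the set $P$ with the discrete order, so that $Q(\C;P^\delta)\simeq Q\C\dec P$. Recall that a \emph{sieve} is a full subcategory that contains the source of every morphism whose target it contains.

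\begin{theorem}\label{splitting}
The functor $Q(\C;P^\delta)\to Q(\C;P)$ that restricts a filtration to the lower sets of $P$ is a homotopy equivalence. It remains one after restriction to the preimage of any sieve in $Q(\C;P)$.
\end{theorem}

\begin{proof}
By Quillen's Theorem A, it suffices to show that the comma category over each $(X,\varphi)$ is contractible. This category is equivalent to the following poset $\Lambda$. An element is a triple $\lambda=(x_0,x_1,(b_s)_{s\in P})$, where $(x_0,x_1)$ is a compatible layer and $(b_s)$ is a decomposition of the lattice $[x_0,x_1]$ with $\varphi'U=\bigvee_{s\in U}b_s$ for all lower sets $U$. The elements below $\lambda$ are obtained by choosing $x_0\le c_s\le d_s\le b_s$ for each $s$ and setting
\[ x_0'=\bigvee c_s,\qquad x_1'=\bigvee d_s,\qquad b'_s=d_s\vee x_0'. \]

List the elements of $P$ as $t_1,\dots,t_r$ so that each $\{t_1,\dots,t_j\}$ is a lower set, and put $a_j=\varphi\{t_1,\dots,t_j\}$. Let $\Lambda_j\subseteq\Lambda$ be defined by $x_0\ge a_j$. Then $\Lambda_0=\Lambda$ and $\Lambda_r$ is a point. We show that each inclusion $\Lambda_j\subseteq\Lambda_{j-1}$ is a homotopy equivalence.

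Write $t=t_j$ and $a=a_j$. For $\lambda\in\Lambda_{j-1}$ we have $b_{t_i}=x_0$ for $i<j$, so $b_t=(a\vee x_0)\wedge x_1$. Define $f(\lambda)$ by replacing $x_1$ with $x_1\vee a$ and $b_t$ with $a\vee x_0$. We check that $f(\lambda)\in\Lambda_{j-1}$.
\begin{itemize}
\item The new layer is compatible by Lemma~\ref{compatible}(1).
\item The new family is independent. Indeed, the join $\hat b_t$ of the other members satisfies $\hat b_t\wedge(a\vee x_0)=\hat b_t\wedge b_t=x_0$.
\item By compatibility of $x_1$, the new induced filtration sends $U$ to $\varphi'U\vee(\varphi U\wedge a)$. As $a_{j-1}\le x_0$, this equals $\varphi'U$ if $t\notin U$, and $\varphi'U\vee a$ if $t\in U$. So it is split by the new family.
\end{itemize}
Next define $g(\lambda)=(x_0\vee a,\,x_1\vee a,\,(b_s\vee a))$. This is the element below $f(\lambda)$ with $c_t=d_t=a\vee x_0$ and with $(c_s,d_s)=(x_0,b_s)$ for $s\neq t$. Thus $g(\lambda)\in\Lambda_j$ and
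\[ \lambda\le f(\lambda)\ge g(\lambda). \]

Both maps preserve order. If $\lambda'\le\lambda$ is given by $(c_s,d_s)$, then $f(\lambda')\le f(\lambda)$ is given by the same data with $d_t$ replaced by $a\vee x_0$. Likewise $g(\lambda')\le g(\lambda)$ is given by $(c_s\vee a,d_s\vee a)$. Since $g$ is the identity on $\Lambda_j$, it is a homotopy inverse to the inclusion.
\end{proof}

\subsection{The two theorems}

As usual, $S_p\C$ is the category of functors $X\colon\Ar[p]\to\C$ such that $X_{ii}$ is zero and each $X_{ij}\to X_{il}\to X_{jl}$ is short exact. Such a functor is determined up to unique isomorphism by its flag in $X_{0p}$. Let $QS_p\C$ have these functors as objects, with the morphisms of $Q(\C;\{1<\dots<p\})$.

A layer of $X_{0p}$ induces a layer of every $X_{ij}$, naturally in $(i,j)$. By the $3\times3$ lemma, the resulting subquotient diagram lies in $S_p\C$. Restriction of diagrams therefore makes $QS_\bullet\C$ a simplicial category.

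A decomposition $X_1,\dots,X_p$ gives the diagram $X_{ij}=X_{i+1}\vee\dots\vee X_j$, whose maps are inclusions and projections. This defines a simplicial functor, and Theorem~\ref{splitting} shows that
\begin{equation}\label{circle}
|Q\C\dec{S^1}|\xrightarrow{\ \simeq\ }|QS_\bullet\C|.
\end{equation}

\begin{theorem}[Additivity]
If $F'\mono F\epi F''$ is a short exact sequence of exact functors $\C\to\D$, then $K(F)\simeq K(F')+K(F'')$.
\end{theorem}

\begin{proof}
The sequence defines functors $Q\C\dec I\to QS_2(\D\dec I)$, naturally in $I$. By Theorem~\ref{splitting} applied to $\D\dec I$, the target is homotopy equivalent to $Q\D\dec{I\sqcup I}$. By Lemma~\ref{linear}, we obtain a map $K(\C)\to K(\D)\oplus K(\D)$. Restricting to the two summands shows that the three face maps of $QS_2$ become the two projections and their sum. Composing with these face maps gives $K(F')$, $K(F'')$ and $K(F)$.
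\end{proof}

\begin{theorem}[D\'evissage]
Let $\B\subseteq\C$ be closed. Suppose that every object of $\C$ that is the join of two subobjects in $\B$ lies in $\B$, and that every object of $\C$ has a finite filtration with quotients in $\B$. Then $|Q\B|\to|Q\C|$ and $K(\B)\to K(\C)$ are equivalences.
\end{theorem}

\begin{proof}
The comma category over $X$ is equivalent to the poset $J$ of layers with $x_1/x_0\in\B$. Choose a filtration $0=a_0\le\dots\le a_r=1$ with quotients in $\B$, and define $J_j\subseteq J$ by $x_0\ge a_j$. For a layer in $J_{j-1}$, the object $(x_1\vee a_j)/x_0$ is the join of $x_1/x_0$ and a quotient of $a_j/a_{j-1}$, so it lies in $\B$. The inequalities
\[ (x_0,x_1)\le(x_0,x_1\vee a_j)\ge(x_0\vee a_j,x_1\vee a_j) \]
then deform $J_{j-1}$ onto $J_j$. Since $J_r$ is a point, Theorem A gives the first equivalence. The hypotheses pass to $\B\dec I\subseteq\C\dec I$, by filtering one summand at a time, and the second equivalence follows.
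\end{proof}

\section{Localization}\label{sec:loc}

Example~\ref{failure} shows that the hypothesis of Quillen's Theorem B can fail for $Q\C\to Q(\C/\A)$. We prove instead that $Q(\C/\A)$ is always a homotopy quotient of $Q\C$. Linearization then turns this statement into a cofiber sequence.

\subsection{Localization for spaces}

Let $W_m(\C,\A)$ be the category whose objects are strings $X_0\epi\cdots\epi X_m$ of epimorphisms with small kernels. A morphism $Y_\bullet\to X_\bullet$ is a family of morphisms $Y_i\to X_i$ in $Q\C$. We require that $X_i\epi X_{i+1}$ carry the $i$-th layer onto the next one and induce the given map $Y_i\epi Y_{i+1}$.

These categories form a simplicial category with $W_0=Q\C$. Taking kernels identifies $W_m(\C,\A)$, up to equivalence, with the sieve of flags $T_1\le\dots\le T_m\le X_0$ in which every $T_i$ is small. In view of Theorem~\ref{splitting}, we can think of $W_\bullet(\C,\A)$ as the bar construction for the partial, multivalued action of $Q\A$ on $Q\C$.

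The simplicial category $W_\bullet(\D,0)$ consists of strings of isomorphisms, so it is levelwise equivalent to the constant one at $Q\D$.

\begin{theorem}\label{unstable}
For a quotient functor $F\colon\C\to\D$ with kernel $\A$, the map
\[ |W_\bullet(\C,\A)|\to|W_\bullet(\D,0)|\simeq|Q\D| \]
is an equivalence.
\end{theorem}

\begin{proof}
Write $W_m=W_m(\C,\A)$. Replace it by the equivalent category whose objects also carry compatible isomorphisms from all the $FX_i$ to a single object of $\D$. This gives an augmentation $W_\bullet\to Q\D$. The space $|W_m|$ is the homotopy colimit of the comma categories $Y\backslash W_m$ over $Y\in(Q\D)^{\mathrm{op}}$, naturally in $m$. It therefore suffices to show that $|Y\backslash W_\bullet|$ is contractible for each $Y$.

\smallskip
\emph{Step 1: reduction to lifts of $Y$.} Up to equivalence, an object of $Y\backslash W_m$ is a string $X_\bullet$ with a morphism $\lambda\colon Y\to FX_0$ of $Q\D$. Let $\Phi_m$ be the full subcategory on which $\lambda$ is invertible.

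The comma category $\Phi_m/(X_\bullet,\lambda)$ is equivalent to the poset of layers of $X_0$ that $F$ sends to the layer of $\lambda$. This poset is nonempty, as $\Sub X_0\to\Sub FX_0$ is a surjective lattice homomorphism. It is directed, since two of its elements lie below $(x_0\wedge x_0',x_1\vee x_1')$. By Theorem A, it remains to show that $|\Phi_\bullet|$ is contractible.

\smallskip
\emph{Step 2: a contractible category of lifts.} A \emph{lift} is an object $X$ of $\C$ with an isomorphism $FX\cong Y$. Let $\Pi$ be the category of lifts and of those morphisms of $\widetilde\C$ that respect these isomorphisms. It is nonempty because $F$ is essentially surjective.

For two lifts $X$ and $X'$, surjectivity of \eqref{homs} gives a dense subobject of $X$ that maps to both in $\Pi$. By injectivity of \eqref{homs}, parallel morphisms of $\Pi$ agree on a dense subobject. Hence $\Pi$ is cofiltered, and so it is contractible.

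Let $G_q$ be the groupoid of functors $[q]\to\Pi$ and natural isomorphisms. The nerves of these groupoids form the classifying diagram of $\Pi$ \cite{Re}, whose realization is equivalent to $|\Pi|$.

\smallskip
\emph{Step 3: the comparison functor.} Fix $q$. The simplicial set $m\mapsto N_q\Phi_m$ is the nerve of the following category $\Psi_q$. An object $\xi$ is a string $X^0\to\dots\to X^q=X$ in $\Phi_0$. Up to isomorphism, it is a lift $X$ together with increasing layers $(L_j,U_j)$ that end in $(0,X)$, where each $L_j$ is small and each $U_j$ is dense. A morphism $\xi\to\xi'$ is an epimorphism of lifts $X\epi X'$ that carries $L_j$ onto $L'_j$ and $U_j$ onto $U'_j$. Its kernel is automatically small.

In $\widetilde\C$ we have $X^j\cong U_j/L_j\cong U_j$, so $\xi$ determines a string of monomorphisms in $\Pi$. This defines functors $\rho\colon\Psi_q\to G_q$ that are compatible with the simplicial operators in $q$. By Step 2 and Theorem A, we are done if $Z\backslash\rho$ is filtered for every $Z\in G_q$.

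\smallskip
\emph{Step 4: the category $Z\backslash\rho$ is filtered.} Write $Z=(Z_0\to\dots\to Z_q)$. After dividing $Z_1,\dots,Z_q$ in turn by small subobjects, we may assume by \eqref{tilde} that all its arrows come from $\C$. Each $Z_j\to Z_q$ is inverted by $F$, so it has small kernel and dense image $U_j$. Then $Z\cong\rho(U_0\mono\cdots\mono U_q)$, and $Z\backslash\rho$ is nonempty.

Two objects of $Z\backslash\rho$ determine an isomorphism $\alpha\colon\rho\xi\to\rho\xi'$. Its components are isomorphisms $\alpha_j\colon U_j\to U'_j$ in $\widetilde\C$. Represent $\alpha_q$ by $f\colon X\to X'/T$, and let $\pi\colon X'\to X'/T$ be the projection. By enlarging the small subobject $T$ finitely many times, we can arrange the following for all $j$.
\begin{itemize}
\item We have $f(L_j)=0$ and $\pi(L'_j)=0$.
\item The map $f|_{U_j}$ factors through $\pi(U'_j)$. Here we use a representative $U_j\to U'_j/T_j$ of $\alpha_j$, and the naturality of $\alpha$.
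\item The map $\pi|_{U'_j}$ factors through $f(U_j)$. Here we use a representative $U'_j\to U_j/T'_j$ of $\alpha_j^{-1}$. Once $f$ kills $T_j'$, the composite of this representative with $f$ agrees with $\pi|_{U'_j}$ in $\widetilde\C$, and hence in $\C$ for large $T$.
\end{itemize}
Thus $f(U_j)=\pi(U'_j)$, and the case $j=q$ shows that $f$ is an epimorphism. So $f$ and $\pi$ are morphisms from $\xi$ and $\xi'$ to
\[ \xi''=(\pi U'_0\mono\cdots\mono\pi U'_q). \]
The equation $\rho(f)=\rho(\pi)\alpha$ holds in the last component by construction. It holds in the others because the arrows of $\rho\xi''$ are monic. Hence any two objects map to a common one.

Finally, suppose that $e,e'\colon\xi\to\xi'$ satisfy $\rho e=\rho e'$. By \eqref{tilde}, we have $\pi e=\pi e'$ for a large enough $T$, so $\pi\colon\xi'\to\xi''$ coequalizes them.
\end{proof}

\subsection{Localization for spectra}

To apply Theorem~\ref{unstable} to the whole $\Gamma$-space, we have to lift decompositions.

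\begin{lemma}\label{liftdec}
If $F\colon\C\to\D$ is a quotient functor with kernel $\A$, then $\C\dec I\to\D\dec I$ is a quotient functor with kernel $\A\dec I$.
\end{lemma}

\begin{proof}
Given a decomposition of $FX$, lift its members to subobjects $x_i\le X$. Then $u=\bigvee x_i$ is dense and $t=\bigvee(x_i\wedge\hat x_i)$ is small. We have $t\le\hat x_i$ for every $i$, so
\[ (x_i\vee t)\wedge\hat x_i=t\vee(x_i\wedge\hat x_i)=t. \]
The elements $x_i\vee t$ therefore decompose $u/t$. This proves essential surjectivity.

Now let $X$ and $X'$ be decomposed. A dense $U\le X$ contains the decomposable dense subobject $\bigvee(U\wedge X_i)$. A small $T\le X'$ lies in the decomposable small subobject $\bigwedge(T\vee\hat X'_i)$. Here density and smallness are checked by applying $F$. Decomposable subobjects are thus cofinal in \eqref{homs}, which gives injectivity of the corresponding map for $\C\dec I$.

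For surjectivity, represent a morphism of $\D\dec I$ by $f\colon U\to X'/T$, with $T$ decomposable. The subobject $\bigvee\big(U\wedge X_i\wedge f^{-1}((X'/T)_i)\big)$ is dense, because $Ff$ respects summands. On this subobject $f$ respects summands as well.
\end{proof}

\begin{theorem}[Localization]\label{localization}
For every quotient functor $\C\to\D$ with kernel $\A$, the sequence $K(\A)\to K(\C)\to K(\D)$ is a cofiber sequence.
\end{theorem}

\begin{proof}
Put $\mathbf W_m(\C,\A)=\partial\,\Sigma^{-1}\Sigma^\infty|W_m(\C\dec-,\A\dec-)|$, so that $\mathbf W_0(\C,\A)=K(\C)$. By Theorem~\ref{unstable} and Lemma~\ref{liftdec}, we have
\[ |\mathbf W_\bullet(\C,\A)|\simeq K(\D)\qquad\text{and}\qquad|\mathbf W_\bullet(\A,\A)|\simeq0. \]

Let $H(I_0,\dots,I_m)$ be the realization of the full subcategory of $Q\C\dec{I_0\sqcup\dots\sqcup I_m}$ in which the summands indexed by $I_1,\dots,I_m$ lie in $\A$. Projecting away these $m$ groups of summands, one after another, gives a map
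\[ H(I,\dots,I)\to|W_m(\C\dec I,\A\dec I)| \]
that is natural in $I$. It is an equivalence by Theorem~\ref{splitting}, applied to a sieve of flags in $\C\dec I$. Lemma~\ref{linear} now gives
\[ \mathbf W_m(\C,\A)\simeq K(\C)\oplus K(\A)^{\oplus m}. \]
This splitting is natural in the pair $(\C,\A)$, and its first summand is included by the degeneracy from $\mathbf W_0$. It follows that the square
\[ \begin{tikzcd}
K(\A)\rar\dar & \mathbf W_m(\A,\A)\dar\\
K(\C)\rar & \mathbf W_m(\C,\A)
\end{tikzcd} \]
is a pushout for each $m$. These squares form a square of simplicial spectra, and its realization is the required cofiber sequence.
\end{proof}

\subsection{The universal property}

Consider the functors from Puppe-exact categories to spectra that invert equivalences and vanish on the zero category. We call such a functor \emph{localizing} if it satisfies the conclusion of Theorem~\ref{localization}.

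\begin{theorem}
For every localizing functor $E$, restriction along $\Theta\to K$ is an equivalence $\Map(K,E)\to\Map(\Theta,E)$ between spaces of natural transformations.
\end{theorem}

\begin{proof}
For any functor $E$ as above, put $(\mathsf LE)(\C)=\partial E(\C\dec-)$, with its natural map $\eta_E\colon E\to\mathsf LE$. Then $K=\mathsf L\Theta$.

We first show that $\eta_E$ is an equivalence when $E$ is localizing. Deleting one summand is a quotient functor $\C\dec{I\sqcup\{j\}}\to\C\dec I$, since $\hat X_j$ is the least dense subobject and $X_j$ is the greatest small one. It has an exact section, and its kernel is equivalent to $\C$. By induction, the natural map $I_+\wedge E(\C)\to E(\C\dec I)$ is an equivalence. Hence so is $\eta_E$.

In particular, $\eta_K$ is an equivalence by Theorem~\ref{localization}. The categories $\C\dec I\dec J$ and $\C\dec J\dec I$ are the same full subcategory of the functors $2^I\times2^J\to\C$. The resulting symmetry of $\mathsf L\mathsf L\Theta$ exchanges $\eta_K$ and $\mathsf L\eta_\Theta$, so $\mathsf L\eta_\Theta$ is an equivalence too.

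For localizing $E$, define $r\colon\Map(\Theta,E)\to\Map(K,E)$ by $r(f)=\eta_E^{-1}\circ\mathsf Lf$. Naturality of $\eta$ gives
\[ r(f)\circ\eta_\Theta\simeq f\qquad\text{and}\qquad r(g\circ\eta_\Theta)\simeq g\circ\eta_K^{-1}\circ\mathsf L\eta_\Theta. \]
Both composites of $r$ with restriction are therefore equivalences.
\end{proof}

\section{Filtrations by projective geometries}\label{sec:geom}

In this section we prove Theorem~\ref{introgeom}. An \emph{irreducible projective geometry} is a nontrivial complemented modular lattice of finite length that is not a product of two nontrivial lattices \cite{Bi}. Examples are the subspace lattices of nonzero finite-dimensional vector spaces over division rings.

For a modular lattice $L$ of length $n$, let $\mathrm T(L)$ be the nerve of $L$ modulo the chains that omit $0$ or $1$. Its edgewise subdivision $\mathrm T'(L)$ is the nerve of the poset of layers, modulo the chains that omit $(0,1)$. For $n\ge1$, both are equivalent to the double suspension of the poset $L\setminus\{0,1\}$. By the homotopy complementation formula \cite{BW}, they are contractible if $L$ is not complemented, and are wedges of $n$-spheres if it is.

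Define a $\Gamma$-space by
\[ G_L(I)=\bigvee_{(b_i)_{i\in I}}\mathrm T'\Big(\prod_i[0,b_i]\Big), \]
where the wedge runs over the decompositions of $L$. A partial map sends a wedge summand to the base point if it deletes a nonzero $b_i$. Otherwise it acts by joining the members of the decomposition and including the sublattices. Put $\mathbf D(L)=\Sigma^{-1}\partial\Sigma^\infty G_L$.

\begin{lemma}\label{vanish}
Let $L$ be a modular lattice of length $n\ge1$. Then $\mathbf D(L)\simeq0$ unless $L$ is an irreducible projective geometry. If $n=1$, then $\mathbf D(L)$ is the sphere spectrum.
\end{lemma}

\begin{proof}
A modular lattice of finite length is complemented exactly when $1$ is a join of atoms. If this fails for $L$, it fails for each $\prod[0,b_i]$, so $G_L$ has contractible values. If $L=L'\times L''$ with both factors nontrivial, then $G_L=G_{L'}\wedge G_{L''}$, and both factors vanish at $\varnothing$. Lemma~\ref{linear} then gives $\mathbf D(L)\simeq0$. For $n=1$ we have $G_L(I)=I_+\wedge S^1$.
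\end{proof}

\begin{proof}[Proof of Theorem~\ref{introgeom}]
Let $\C_{\le n}$ be the closed subcategory of objects of length at most $n$. The spectra $K(\C_{\le n})$ exhaust $K(\C)$ by Proposition~\ref{basic}. For $n\ge1$, let $c(I)$ be the cofiber of $|Q\C_{\le n-1}\dec I|\to|Q\C_{\le n}\dec I|$. The $n$-th quotient of the filtration is $\Sigma^{-1}\partial\Sigma^\infty c$.

We compute $c(I)$ using classifying diagrams. Consider the groupoid of strings $Y_0\to\dots\to Y_q$ in $Q\C\dec I$ for which the underlying object of $Y_q$ is isomorphic to a given $X$. It is equivalent to the action groupoid of $\Aut X$ on the following set of pairs: a decomposition of $X$, and a chain $\lambda_0\le\dots\le\lambda_q=(0,1)$ of decomposable layers. A simplicial operator or a partial map either preserves the underlying object of the last term, up to canonical isomorphism, or makes it shorter. Consequently
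\[ c\simeq\bigvee_X(G_{\Sub X})_{h\Aut X}, \]
with pointed homotopy orbits, where $X$ runs over the isomorphism classes of length $n$. Lemma~\ref{vanish} gives the stated formula.

For the connectivity, apply \eqref{circle} to $\C_{\le n}\dec I$ and $\C_{\le n-1}\dec I$. This identifies $|c(S^1\wedge I)|$ with the cofiber of
\[ |QS_\bullet(\C_{\le n-1}\dec I)|\to|QS_\bullet(\C_{\le n}\dec I)|. \]
We analyze this cofiber in the same way. A simplex now consists of a flag and a chain of layers, which can be chosen independently because every layer is compatible with every flag. The cofiber is therefore
\[ \bigvee_X\big(\mathrm T(\Sub X)\wedge\mathrm T'(\Sub X)\big)_{h\Aut X}, \]
where $X$ runs over the isomorphism classes of length $n$ in $\C\dec I$. It is $2n$-connective for every $I$. Hence $\Sigma\partial\Sigma^\infty c\simeq\partial\Sigma^\infty|c(S^1\wedge-)|$ is $2n$-connective, and the $n$-th quotient is $(2n-2)$-connective.
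\end{proof}

We call $\C$ \emph{Noetherian} if its subobject lattices satisfy the ascending chain condition.

\begin{corollary}
If $\C$ is Noetherian, then $K(\C)$ has an exhaustive transfinite filtration whose quotients are $K$-theory spectra of categories of finite length objects, and so are described by Theorem~\ref{introgeom}. If the subobject lattices of $\C$ are distributive, each quotient is a sum of spectra $\Sigma^\infty_+B\!\Aut S$, with $S$ a simple object of a quotient category.
\end{corollary}

\begin{proof}
Set $\A_0=0$, let $\A_{\beta+1}$ consist of the objects that have finite length in $\C/\A_\beta$, and take unions at limit ordinals. Subobject lattices in $\C/\A_\beta$ are quotients of those in $\C$, so they inherit the chain condition and distributivity. In particular, a nonzero $\C/\A_\beta$ has a simple object, and the $\A_\beta$ exhaust $\C$. Now apply Proposition~\ref{basic} and Theorem~\ref{localization}. For the last statement, a distributive irreducible projective geometry has length one.
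\end{proof}

\begin{example}
In the quotient of the varieties of dimension at most $d$ by those of smaller dimension, the simple objects are represented by the irreducible varieties $X$ of dimension $d$. By \eqref{homs}, isomorphisms between them are birational maps. We recover the quotients $\bigoplus\Sigma^\infty_+B\mathrm{Bir}(X)$ of Zakharevich's filtration of $K(\Var_k)$ \cite{Z}.
\end{example}

\section{$S_\bullet$-constructions and the rank filtration}\label{sec:sdot}

We finish by comparing with Waldhausen's spectrum, which completes the proof of Theorem~\ref{main}, and by applying the theory to fields and Dedekind domains.

Let $\B$ be a closed subcategory of an abelian category $\M$. Waldhausen's spectrum for $\M$ has $m$-th space $|iS_\bullet^{(m)}\M|$. Let $K^S(\B)$ be the spectrum given by the subspaces of diagrams with all entries in $\B$. When $\B=\Vect_k^{\le n}$ is the category of vector spaces of dimension at most $n$, this is by definition Rognes's spectrum $\Fil_nK(k)$ \cite{Ro}.

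\begin{proposition}\label{compare}
There is a natural equivalence $K(\B)\simeq K^S(\B)$. In particular, $K(\M)$ is the usual $K$-theory spectrum, and $K(\Vect_k^{\le n})\simeq\Fil_nK(k)$.
\end{proposition}

\begin{proof}
Write $S^m=S^1\wedge\dots\wedge S^1$ as an $m$-fold simplicial set. Iterating the construction before \eqref{circle} gives exact multisimplicial functors $\M\dec{S^m}\to S_\bullet^{(m)}\M$. Applying $iS_\bullet$ and restricting to $\B$, we get maps $|iS_\bullet\B\dec{S^m}|\to K^S(\B)_{m+1}$ that commute with the structure maps. We show that they are equivalences. By edgewise subdivision \cite[\S1.9]{W}, we may replace the outer $iS_\bullet$ with $Q$.

Fix a multidegree $(p_1,\dots,p_m)$, and let $P$ be the product of the chains $\{1<\dots<p_i\}$. We claim that $S_{p_1}\cdots S_{p_m}\M$ is equivalent to the category of $P$-filtered objects, with the sequences that are exact on each $\varphi U$. In the latter category, an admissible subobject $x$ carries the filtration $x\wedge\varphi U$, and its quotient carries the image filtration. By (L1), these are $P$-filtrations exactly when $x$ is compatible.

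The claim follows by induction on $m$ from a theorem of J\'onsson \cite{J}: in a modular lattice, a distributive sublattice together with a chain of elements compatible with it generates a distributive sublattice. Thus a flag of $p$ admissible subobjects in a $P$-filtered object is the same as a filtration indexed by $P\times\{1<\dots<p\}$. These are the lattice conditions of \cite{Ro}.

In the given multidegree, our map is therefore $Q(\B;P^\delta)\to Q(\B;P)$. It is an equivalence by Theorem~\ref{splitting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introded}]
Let $\M_n$ be the category of finitely generated $R$-modules $M$ such that $M_\p$ can be generated by $n$ elements for every maximal ideal $\p$. It is closed in the category of all finitely generated modules, because each $R_\p$ is a principal ideal domain. Define $\Fil_nG(R)=K(\M_n)$. By Propositions~\ref{basic} and~\ref{compare}, the colimit of these spectra is $G(R)$. This is $K(R)$, since $R$ is regular.

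Extension of scalars $\M_n\to\Vect_k^{\le n}$ is essentially surjective. It satisfies \eqref{homs}, because that formula holds for all finitely generated modules and $\M_n$ is closed. So it is a quotient functor, with kernel the category $\A_n$ of torsion modules in $\M_n$. Theorem~\ref{localization} gives a cofiber sequence
\[ K(\A_n)\to\Fil_nG(R)\to\Fil_nK(k). \]

The objects of $\A_n$ have finite length. Those whose submodule lattice is an irreducible projective geometry are exactly the nonzero vector spaces of dimension at most $n$ over one of the fields $R/\p$. By Theorem~\ref{introgeom}, the map
\[ \bigoplus_\p K(\Vect_{R/\p}^{\le n})\to K(\A_n) \]
is an equivalence on each quotient of the filtration by length, so it is an equivalence.

This gives the required sequences. All their maps come from inclusions and extension of scalars, so they are compatible as $n$ varies and their colimit is Quillen's sequence. Finally, $\Fil_nG(R)/\Fil_{n-1}G(R)$ is an extension of the corresponding quotient for $k$ by the sum of those for the residue fields. All of these are $(2n-3)$-connected by Theorem~\ref{introgeom}.
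\end{proof}

\begin{remark}
For the ring $R$ itself, our filtration is not Rognes's filtration by free modules. Theorem~\ref{introded} therefore does not assert his connectivity conjecture, to which counterexamples have been announced \cite{Counter}. For instance,
\[ \pi_2\Fil_1G(\mathbb Z)\otimes\QQ\cong\Lambda^2(\QQ^\times\otimes\QQ), \]
whereas Rognes's first stage is $\Sigma^\infty_+B\{\pm1\}$. Since every cyclic group is resolved by free abelian groups of rank at most one, this also shows that Quillen's Resolution theorem does not hold rank by rank.
\end{remark}

Our last example computes the spectrum of the category of projective spaces.

\begin{example}
Scalars are natural automorphisms of the identity functor of $\Vect_k$, so the group $Bk^\times$ acts on $K(k)$. The classifying diagrams of $Q\Vect_k\dec I$ and $Q\PG_k\dec I$ consist of action groupoids of the groups $\mathrm{GL}_n(k)$ and $\mathrm{PGL}_n(k)$ on the same sets. Taking pointed homotopy orbits levelwise gives
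\[ K(\PG_k)\simeq K(k)_{hBk^\times}. \]
The first stage $\Fil_1K(k)=\Sigma^\infty_+Bk^\times$ has orbit spectrum $\mathbb S$. Its rational homotopy groups are $\Lambda^*(k^\times\otimes\QQ)$, and they map to $K_*(k)_\QQ$ by symbols. By Matsumoto's theorem, $K(k)/\Fil_1K(k)$ is rationally $2$-connected. Its third rational homotopy group is thus unchanged by passing to orbits, and we obtain an exact sequence
\[ 0\to K_3^{\mathrm{ind}}(k)_\QQ\to K_3(\PG_k)_\QQ\to\Lambda^2(k^\times\otimes\QQ)\to K_2(k)_\QQ\to0. \]
This has the form of the Bloch--Suslin sequence \cite{Su}, with $K_3(\PG_k)$ in the place of the scissors congruence group of $k$.
\end{example}

\begin{thebibliography}{BOORS}

\bibitem[AL]{AL} G. Arone and K. Lesh, \emph{Augmented $\Gamma$-spaces, the stable rank filtration, and a $bu$ analogue of the Whitehead conjecture}, Fund. Math. 207 (2010).

\bibitem[BOORS]{BOORS} J. E. Bergner, A. M. Osorno, V. Ozornova, M. Rovelli and C. I. Scheimbauer, \emph{2-Segal objects and the Waldhausen construction}, Algebr. Geom. Topol. 21 (2021).

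\bibitem[BSZ]{BSZ} J. E. Bergner, B. T. Shapiro and I. Zakharevich, \emph{Recognizing CGW categories among pointed stable double Segal spaces}, arXiv:2607.12327.

\bibitem[Bi]{Bi} G. Birkhoff, \emph{Lattice Theory}, 3rd ed., Amer. Math. Soc., 1967.

\bibitem[BW]{BW} A. Bj\"orner and J. W. Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. 4 (1983).

\bibitem[CZ]{CZ} J. A. Campbell and I. Zakharevich, \emph{D\'evissage and localization for the Grothendieck spectrum of varieties}, Adv. Math. 411 (2022).

\bibitem[CW]{CW} I. Coley and C. Weibel, \emph{Localization, monoid sets and $K$-theory}, arXiv:2109.03193.

\bibitem[CR]{Counter} \emph{Counterexamples to Rognes' connectivity conjecture}, preprint, arXiv:2612.16744.

\bibitem[DK]{DK} T. Dyckerhoff and M. Kapranov, \emph{Higher Segal Spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem[Ga]{Ga} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962).

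\bibitem[GZ]{GZ} P. Gabriel and M. Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.

\bibitem[GKRW]{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \emph{$E_\infty$-cells and general linear groups of infinite fields}, arXiv:2005.05620.

\bibitem[GKT]{GKT} I. G\'alvez-Carrillo, J. Kock and A. Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I}, Adv. Math. 331 (2018).

\bibitem[Gr]{Gr} M. Grandis, \emph{Homological Algebra: The Interplay of Homology with Distributive Lattices and Orthodox Semigroups}, World Scientific, 2012.

\bibitem[J]{J} B. J\'onsson, \emph{Distributive sublattices of a modular lattice}, Proc. Amer. Math. Soc. 6 (1955).

\bibitem[MPW]{MPW} J. Miller, P. Patzt and J. C. H. Wilson, \emph{On rank filtrations of algebraic $K$-theory and Steinberg modules}, arXiv:2303.00245.

\bibitem[Mi]{Mi} B. Mitchell, \emph{Theory of Categories}, Academic Press, 1965.

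\bibitem[Q]{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[Re]{Re} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[Ro]{Ro} J. Rognes, \emph{A spectrum level rank filtration in algebraic $K$-theory}, Topology 31 (1992).

\bibitem[SS]{SS} M. Sarazola and B. T. Shapiro, \emph{Additivity and fiber sequences for combinatorial $K$-theory}, arXiv:2107.07701.

\bibitem[Se]{Se} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).

\bibitem[Su]{Su} A. A. Suslin, \emph{$K_3$ of a field, and the Bloch group}, Proc. Steklov Inst. Math. 183 (1991).

\bibitem[W]{W} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985.

\bibitem[Z]{Z} I. Zakharevich, \emph{The annihilator of the Lefschetz motive}, Duke Math. J. 166 (2017).

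\end{thebibliography}

\end{document}
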